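\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Minimum codegree thresholds for factors of $k$-graphs on $k+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_i^k$ be the $k$-uniform hypergraph with $k+1$ vertices and $i$ edges. Han, Lo, Treglown and Zhao proved that the minimum codegree threshold for $F_3^3$-factors is $n/2-1$, and asked whether the threshold for $F_i^k$-factors is always $(\frac{i-1}{k+1}+o(1))n$. We answer this question for every pair $(k,i)$. The threshold for $F_3^4$ is exactly $\lceil n/2\rceil-2$ for large $n$, which is larger than predicted. For every other pair with $k\ge4$ and $i\ge3$ it is at most $(\frac{i-1}{k+1}-\gamma)n$ for some $\gamma=\gamma(k)>0$. Along the way we show that, for $k,i\ge 3$, the classical bound $\pi(F_i^k)\le (i-2)/k$ on the Tur\'an density is attained only by $F_3^4$.
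\end{abstract}

\maketitle

\section{Introduction}
Let $F$ and $H$ be $k$-uniform hypergraphs ($k$-graphs). A family of vertex-disjoint copies of $F$ in $H$ is an \emph{$F$-tiling}, and it is an \emph{$F$-factor} if no vertex of $H$ is left uncovered. For graphs, the basic example is the theorem of Corr\'adi and Hajnal~\cite{CH} that minimum degree $2n/3$ forces a triangle factor when $3$ divides the order $n$.

The \emph{minimum codegree} $\delta_{k-1}(H)$ is the largest $t$ such that every $(k-1)$-set of vertices lies in at least $t$ edges. For $n$ divisible by $|V(F)|$, let $\delta(n,F)$ be the least minimum codegree that guarantees an $F$-factor in a $k$-graph of order $n$. We study this function for the $k$-graph $F_i^k$ with $k+1$ vertices and $i$ edges. Thus $F_3^2$ is the triangle, $F_3^3=K_4^-$, and $F_{k+1}^k$ is the complete $k$-graph $K_{k+1}^k$.

Mycroft~\cite{Myc} showed that $\delta(n,F_2^k)=n/(k+1)+o(n)$, and the exact value was found by Gao, Han and Zhao~\cite{GHZ}. Lo and Markstr\"om~\cite{LM1} and, independently, Keevash and Mycroft~\cite{KM} proved that $\delta(n,K_4^3)=3n/4+o(n)$. The latter obtained the exact value for large $n$, which is $3n/4-2$ or $3n/4-1$. Sharpening an asymptotic result from~\cite{LoMa}, Han, Lo, Treglown and Zhao~\cite{HLTZ} proved that $\delta(n,K_4^-)=n/2-1$ for large $n$. They then asked~\cite[Problem~7.2]{HLTZ} whether
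\begin{equation}\label{eq:question}
\delta(n,F_i^k)=\Big(\frac{i-1}{k+1}+o(1)\Big)n
\end{equation}
holds in general, and in particular for $K_{k+1}^k$. For this clique and $k\ge4$, Lo and Markstr\"om~\cite{LM1} gave the upper bound $(1-\lceil k/2\rceil/k^2+o(1))n$, with an improvement for $k\in\{4,6\}$. The recent work of Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} addresses a different regime, in which the order of the clique grows and $k$ is fixed.

The lower bound for $K_4^-$ in~\cite{LoMa} comes from a parity construction, which also works for $4$-graphs. Let $k\in\{3,4\}$ and $n=(k+1)m$. Given a partition $A,B$ of an $n$-set, let $\B[A,B]$ consist of the $k$-sets that meet $A$ in an odd number of vertices. A $(k+1)$-set with $a$ vertices in $A$ spans $a$ edges if $a$ is even and $k+1-a$ edges if $a$ is odd. So each copy of $F_3^k$ has one or four vertices in $A$, and an $F_3^k$-factor requires $|A|\equiv m\pmod 3$. For $k=3$ this fails for some $|A|\in\{n/2,n/2+1\}$. For $k=4$ the condition says that $|A|\equiv|B|\pmod 3$, so it fails for $|A|=\lceil n/2\rceil-1$. In each case the minimum codegree is $\lceil n/2\rceil-k+1$.

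We show that this construction is optimal for both values of $k$, and that in all other cases with $k\ge4$ and $i\ge 3$ the threshold lies below the value in~\eqref{eq:question}.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $3\le i\le k+1$. There is $\gamma>0$ such that the following holds for all sufficiently large $n$ divisible by $k+1$.
\begin{itemize}
\item[(a)] If $k\in\{3,4\}$, then $\delta(n,F_3^k)=\lceil n/2\rceil-k+2$.
\item[(b)] If $k\ge4$ and $(k,i)\ne(4,3)$, then $\delta(n,F_i^k)\le\big(\frac{i-1}{k+1}-\gamma\big)n$.
\end{itemize}
\end{theorem}

The case $k=3$ of (a) is the theorem of~\cite{HLTZ}, which we do not assume. Together with the results above, Theorem~\ref{thm:main} extends that theorem to all uniformities and settles~\eqref{eq:question}.

\begin{corollary}
Let $k\ge3$ and $3\le i\le k+1$. Minimum codegree $\frac{i-1}{k+1}n-1$ forces an $F_i^k$-factor for all large $n\in(k+1)\mathbb N$ if and only if $(k,i)\neq(4,3)$. Moreover, for $k\ge2$ and $2\le i\le k+1$, formula~\eqref{eq:question} holds if and only if $i=2$ or $k\le3$.
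\end{corollary}

Part (b) requires a result on the Tur\'an density $\pi(F_i^k)$, the limiting maximum edge density of $F_i^k$-free $k$-graphs. A double counting argument of de Caen~\cite{dC} gives $\pi(F_i^k)\le(i-2)/k$; see~\cite{Sid,PYZ} for the history and for lower bounds. Equality holds for the triangle, and for $F_3^4$ by constructions of Baber and of Gunderson and Semeraro (see~\cite{GS}). Strict inequality is known in several cases, including $k=3$ and various cliques (see~\cite{BT,LZ}). We prove it in all remaining ones.

\begin{theorem}\label{thm:turan}
If $k\ge3$, $3\le i\le k+1$ and $(k,i)\ne(4,3)$, then $\pi(F_i^k)<(i-2)/k$.
\end{theorem}

Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to three lemmas, and Section~\ref{sec:tools} lists the tools we use. Theorem~\ref{thm:turan} and the almost tiling lemma are proved in Section~\ref{sec:almost}, the absorbing lemma in Section~\ref{sec:abs}, and the extremal lemma in Section~\ref{sec:ext}.

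\section{Notation and proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Notation}
From now on $k\ge3$, $h:=i-1\in\{2,\dots,k\}$ and $F:=F_{h+1}^k$. Except in the proof of Theorem~\ref{thm:turan}, we assume that $(k,h)\ne(3,3)$. We call $(k,h)$ \emph{exceptional} if it is $(3,2)$ or $(4,2)$. Put
\[
\mu:=\frac h{k+1},\qquad \mu^*:=\begin{cases}1/2&\text{if $(k,h)$ is exceptional,}\\ \mu&\text{otherwise.}\end{cases}
\]
Note that $\mu^*\ge\mu$.

We write $Sx$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. Let $H$ be a $k$-graph of order $n$. A \emph{copy} is a $(k+1)$-set spanning more than $h$ edges. For a $(k-1)$-set $S$, let $N(S)$ be the set of $v$ such that $Sv$ is an edge. For a $k$-set $T$, let $L(T)$ be the set of $v$ such that $Tv$ is a copy. A set $A\subseteq V(H)$ is \emph{$\eps$-extremal} if $||A|-n/2|\le\eps n$ and at most $\eps n^k$ edges have exactly two vertices in $A$. We say that $H$ is \emph{$\eps$-extremal} if it has such a set. As usual, $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$.

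\subsection{Overview of the proof of Theorem~\ref{thm:main}}
As in~\cite{HLTZ}, we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} unless $H$ is extremal, and we obtain an almost perfect tiling from a lemma of Keevash and Mycroft. To apply that lemma below codegree $\mu n$, we need many copies inside every set of $kn/(k+1)$ vertices. This is the role of Theorem~\ref{thm:turan}.

In~\cite{HLTZ} the absorbing set is found by partitioning the vertices into closed classes and merging them. We instead pass to random subsets of constant size, following an idea of Lang~\cite{Lang}. It then suffices to exclude exact divisibility barriers, in the spirit of~\cite{KM}: labellings of the vertices by residues modulo a prime under which all copies have the same sum. If every residue is used, we reach a contradiction by averaging with respect to a biased distribution on the labels. If some residue is missing, then certain types of edges cannot occur, and this leaves only the parity construction.

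\subsection{Proof of Theorem~\ref{thm:main}}
The three lemmas are as follows.

\begin{lemma}\label{lem:almost}
Let $1/n\ll\phi\ll\gamma\ll1/k$. Every $k$-graph $H$ of order $n$ with $\delta_{k-1}(H)\ge(\mu^*-\gamma)n$ has an $F$-tiling that leaves at most $\phi n$ vertices uncovered.
\end{lemma}

\begin{lemma}\label{lem:abs}
Let $1/n\ll\phi\ll\gamma\ll\eps\ll1/k$, and let $H$ be a $k$-graph of order $n$ with $\delta_{k-1}(H)\ge(\mu^*-\gamma)n$. If $(k,h)$ is exceptional, assume that $H$ is not $\eps$-extremal. Then there is a set $W$ of at most $\gamma n$ vertices such that $H[W\cup U]$ has an $F$-factor whenever $U\subseteq V(H)\setminus W$, $|U|\le\phi n$ and $k+1$ divides $|U|$.
\end{lemma}

\begin{lemma}\label{lem:ext}
Let $(k,h)$ be exceptional, $1/n\ll\eps\ll1$ and $n=(k+1)m$. Let $H$ be an $\eps$-extremal $k$-graph of order $n$ with $\delta_{k-1}(H)\ge(1/2-\eps)n$ and no $F$-factor. Then
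\begin{itemize}
\item[(i)] there is a set $A$ with $n/3\le|A|\le 2n/3$ and $|A|\not\equiv m\pmod3$ such that the edges with exactly two vertices in $A$ pairwise intersect;
\item[(ii)] $\delta_{k-1}(H)\le\lceil n/2\rceil-k+1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/n\ll\phi\ll\gamma\ll\eps\ll1/k$ with $(k+1)\mid n$. Suppose that $H$ satisfies the hypotheses of Lemma~\ref{lem:abs}, and let $W$ be the set it provides. Taking $U=\emptyset$ shows that $k+1$ divides $|W|$. Lemma~\ref{lem:almost}, with $2\gamma$ in place of $\gamma$, tiles $H-W$ except for a set $U$ of at most $\phi n$ vertices. An $F$-factor of $H[W\cup U]$ completes this tiling. This proves (b). Together with Lemma~\ref{lem:ext}(ii), it also proves the upper bound in (a). The lower bound is given by $\B[A,B]$.
\end{proof}

\section{Useful results}\label{sec:tools}
The first statement extends~\cite[Proposition~2.1]{LoMa}. It shows in particular that every $(k-1)$-set lies in a copy.

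\begin{proposition}\label{prop:L}
If $H$ has order $n$ and $\delta_{k-1}(H)\ge(\mu-\gamma)n$ with $\gamma\ge0$, then $|L(e)|\ge(\frac1{k+1}-k\gamma)n-k$ for every edge $e$.
\end{proposition}
\begin{proof}
A vertex outside $e\cup L(e)$ lies in at most $h-1$ of the $k$ sets $N(e-x)$ with $x\in e$. Hence $k(\mu-\gamma)n\le k+(h-1)n+(k-h+1)|L(e)|$. Now use $k\mu-(h-1)=(k-h+1)/(k+1)$.
\end{proof}

We need two forms of supersaturation.

\begin{proposition}[\cite{Erd,ES}]\label{prop:super}
Let $1/n\ll\eta\ll\eps,1/s,1/t,1/k$.
\begin{itemize}
\item[(i)] Every subset of $[n]^s$ of size at least $\eps n^s$ contains at least $\eta n^{st}$ products $U_1\times\dots\times U_s$ of pairwise disjoint $t$-sets.
\item[(ii)] Every $k$-graph of order $n$ with at least $(\pi(F)+\eps)\binom nk$ edges has at least $\eta n^{k+1}$ copies.
\end{itemize}
\end{proposition}

An \emph{$r$-system} $J$ on $V$ consists of families $J_j\subseteq\binom Vj$ for $0\le j\le r$, with $J_0=\{\emptyset\}$. We quote the next lemma in the form given in~\cite[Lemma~4.1]{HLTZ}.

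\begin{lemma}[Keevash and Mycroft~\cite{KM}]\label{lem:KM}
Let $1/n\ll\phi\ll\gamma\ll\beta,1/r$, and let $J$ be an $r$-system on an $n$-set $V$ with $J_1=\binom V1$. Suppose that for each $j\in[r-1]$,
\begin{itemize}
\item[(i)] every member of $J_j$ lies in at least $(\frac{r-j}r-\gamma)n$ members of $J_{j+1}$, and
\item[(ii)] every set of $\lfloor jn/r\rfloor$ vertices contains at least $\beta n^{j+1}$ members of $J_{j+1}$.
\end{itemize}
Then $J_r$ has a matching that covers all but at most $\phi n$ vertices.
\end{lemma}

An \emph{$(x,y)$-connector of length $\ell$} is a set $S$ of $\ell(k+1)-1$ vertices, avoiding $x$ and $y$, such that $H[Sx]$ and $H[Sy]$ both have $F$-factors.

\begin{lemma}[Lo and Markstr\"om~{\cite[Lemma~1.1]{LM1}}]\label{lem:LM}
Let $1/n\ll\phi\ll\eta,1/\ell,1/k$. Suppose that $H$ has order $n$ and that any two vertices $x,y$ have at least $\eta n^{\ell(k+1)-1}$ connectors of length $\ell$. Then there is a set $W$ of at most $\eta n$ vertices such that $H[W\cup U]$ has an $F$-factor whenever $U\subseteq V(H)\setminus W$, $|U|\le\phi n$ and $k+1$ divides $|U|$.
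\end{lemma}

\begin{lemma}[Daykin and H\"aggkvist~\cite{DH}]\label{lem:DH}
An $r$-partite $r$-graph with parts of size $t$, in which every vertex lies in more than $(1-1/r)t^{r-1}$ edges, has a perfect matching.
\end{lemma}

A random $k$-graph on $\mathbb N$ is \emph{exchangeable} if its law is invariant under permutations of $\mathbb N$. For the following theorem see~\cite{Aus} or~\cite[Chapter~7]{Kal}.

\begin{theorem}[Aldous--Hoover]\label{thm:AH}
The edge indicators of an exchangeable random $k$-graph on $\mathbb N$ can be realised as $f_T=\Phi((\xi_I)_{I\subseteq T})$. Here the $\xi_I$, for $I\subseteq\mathbb N$ with $|I|\le k$, are independent and uniform on $[0,1]$, and $\Phi$ is a fixed measurable function whose value does not depend on the ordering of $T$.
\end{theorem}

We also use Ramsey's theorem and its product version, and the Cauchy--Davenport inequality $|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for nonempty $X,Y\subseteq\Z_p$ with $p$ prime.

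\section{Almost $F$-tiling}\label{sec:almost}
\subsection{Proof of Theorem~\ref{thm:turan}}
Put $q:=(h-1)/k$ and suppose that $d:=\pi(F)\ge q$. We show that $d=q$ and $(k,h)=(4,2)$.

Take $F$-free $k$-graphs whose orders tend to infinity and whose densities tend to $d$. Order their vertices uniformly at random and pass to a subsequential limit in distribution. This gives an exchangeable, almost surely $F$-free, random $k$-graph on $\mathbb N$ with edge probability $d$. Represent it as in Theorem~\ref{thm:AH}. All identities below hold almost surely.

Let $\E_x$ denote integration over all $\xi_I$ with $x\in I$, and $\E_{xy}$ integration over all $\xi_I$ with $x,y\in I$. These are commuting orthogonal projections on $L^2$, and $\E_x\E_{xy}=\E_x$. Write $\xi[R]:=(\xi_I)_{I\subseteq R}$, and $\zeta^R_x:=(\xi_{Ix})_{I\subseteq R}$ for $x\notin R$.

Let $X$ be the number of edges in a $(k+1)$-set $Svw$. We have $X\le h$ and $\E[f_{Sv}f_{Sw}]=\E[(\E_vf_{Sv})^2]\ge d^2$. Therefore
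\[
0\le\E[X(h-X)]=(k+1)\big((h-1)d-k\,\E[f_{Sv}f_{Sw}]\big)\le(k+1)kd(q-d)\le0 .
\]
So $d=q$, every $(k+1)$-set spans $0$ or $h$ edges, and $\E_xf_T=q$ for all $x\in T$. Put $g_T:=1-f_T/q$. Then $\E_xg_T=0$ for $x\in T$, and $-k\le g_T\le1$.

\begin{claim}\label{cl:two}
$\E_{zv}\E_{zw}g_T=0$ for distinct $z,v,w\in T$.
\end{claim}
\begin{proof}
Fix $v,w$ and condition on all $\xi_I$ with $v,w\notin I$. The sets $Q,R,S,U$ below avoid $v$ and $w$. For a $(k-2)$-set $R$, regard $\psi_R:=g_{Rvw}$ as a vector in the $L^2$ space of the remaining variables.

Let $|S|=k-1$ and let $X$ be as above. Its conditional mean is $(k+1)q$. Since $X^2=hX$ and $h=kq+1$, its conditional variance is $(k+1)q(1-q)$. This is the sum of the variances of its $k+1$ summands, so their covariances sum to zero. The covariances involving $f_{Sv}$ vanish, as we see by applying $\E_w$ first, and so do those involving $f_{Sw}$. Thus $\sum_{\{z,z'\}\subseteq S}\langle\psi_{S-z},\psi_{S-z'}\rangle=0$. Consequently, for every finite $U$,
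\begin{equation}\label{eq:squares}
\sum_{Q\in\binom U{k-3}}\Big\|\sum_{z\in U\setminus Q}\psi_{Qz}\Big\|^2\le k^2|U|^{k-2},
\end{equation}
because the cross terms cancel.

We deduce that $\langle\psi_{Qz},\psi_{Qz'}\rangle=0$ for $z\ne z'$. If not, there is $\eps>0$ such that this inner product exceeds $\eps$ with probability greater than $\eps$, or is less than $-\eps$ with probability greater than $\eps$. Assume the former; the other case is identical. Let $t$ be large. By Proposition~\ref{prop:super}(i), with positive probability there are disjoint $t$-sets $U_1,\dots,U_{k-1}$ such that $\langle\psi_{Qz},\psi_{Qz'}\rangle>\eps$ for all transversals $Q$ of $U_1,\dots,U_{k-3}$, all $z\in U_{k-2}$ and all $z'\in U_{k-1}$. Let $U^*:=U_1\cup\dots\cup U_{k-3}$ and $j\in\{k-2,k-1\}$. Apply~\eqref{eq:squares} to $U^*$ and to $U^*\cup U_j$, keeping only the terms in which $Q$ is such a transversal. The triangle inequality gives $\sum_Q\|\sum_{z\in U_j}\psi_{Qz}\|^2=O(t^{k-2})$. By Cauchy--Schwarz, $\eps t^{k-1}=O(t^{k-2})$, a contradiction.

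Finally, for $T=Qzvw$ write $\E_{zv}\E_{zw}g_T=\Psi(\xi[Q],\zeta^Q_z,\omega)$, where $\omega$ lists the $\xi_I$ with $I\subseteq Qvw$ and $I\not\subseteq Q$. Then
\[
0=\langle\psi_{Qz},\psi_{Qz'}\rangle=\int\Psi(\xi[Q],\zeta^Q_z,\omega)\,\Psi(\xi[Q],\zeta^Q_{z'},\omega)\,d\omega .
\]
So for almost every $\xi[Q]$, the integral operator with kernel $\Psi$ satisfies $\Psi\Psi^*=0$. Hence $\Psi=0$.
\end{proof}

For a $(k-2)$-set $R$ and distinct $x,y,u\notin R$, define
\[
C_R(x,y):=\E_u[g_{Rxu}\,g_{Ryu}]=q^{-2}\,\E_u[f_{Rxu}f_{Ryu}]-1\ge-1 .
\]
Given $\xi[R]$, this is a symmetric kernel in the variables $\zeta^R_x,\zeta^R_y$, and the kernel does not depend on $x,y,u$. We write $C_R$ for the corresponding integral operator.

\begin{claim}\label{cl:proj}
For a $k$-set $T$ and distinct $x,y\in T$,
\begin{equation}\label{eq:rows}
g_T=\sum_{z\in T-x}C_{T-x-z}(x,z)\qquad\text{and}\qquad \E_{xy}g_T=C_{T-x-y}(x,y).
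\end{equation}
Each $C_R$ is either zero, or an orthogonal projection of rank one whose kernel takes the values $\pm1$.
\end{claim}
\begin{proof}
The set $Tu$ spans $0$ or $h$ edges, so $f_{Tu-x}\big(f_T+\sum_{z\in T-x}f_{Tu-z}\big)=kq\,f_{Tu-x}$. Applying $\E_u$ and dividing by $q^2$ gives the first identity.

Now apply $\E_{xy}$ to that identity. The term $z=y$ is unchanged. For $z\neq y$, Claim~\ref{cl:two} gives
\[
\E_{xy}C_{T-x-z}(x,z)=\E_u\big[g_{Tu-x}\,\E_{xy}\E_{xu}g_{Tu-z}\big]=0 .
\]
This proves the second identity. As $g_T\le 1$, it follows that $|C_R(x,y)|\le1$. Moreover,
\[
C_R(x,y)=\E_u\big[(\E_{xu}g_{Rxu})(\E_{yu}g_{Ryu})\big]=\E_u[C_R(x,u)C_R(y,u)].
\]
So $C_R$ is an orthogonal projection. Its rank is the integral of the square of its kernel. This is at most one, with equality only if the kernel takes the values $\pm1$.
\end{proof}

\begin{claim}\label{cl:match}
Each $(k-2)$-set $R$ carries a matching $M(R)$, which is perfect if $C_R\ne0$ and empty otherwise, such that for every $k$-set $T$ and distinct $a,b,x,y\in T$,
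\begin{equation}\label{eq:sym}
xy\in M(T-a-b)\iff ab\in M(T-x-y).
\end{equation}
\end{claim}
\begin{proof}
Let $T=Rab$. For distinct $x,y\in R$ put $G_{xy}:=\E_{xy}\E_{ab}g_T=\E_{xy}C_R(a,b)$. Apply $\E_{ab}$ to the first identity in~\eqref{eq:rows}. The terms $z=a$ and $z=b$ vanish by Claim~\ref{cl:two}, so
\begin{equation}\label{eq:G}
C_R(a,b)=\sum_{y\in R-x}G_{xy}\qquad\text{for each }x\in R.
\end{equation}
The map $\E_{xy}$ integrates out some coordinates of $\xi[R]$, and corresponding coordinates of $\zeta^R_a$ and $\zeta^R_b$. As a kernel in $\zeta^R_a,\zeta^R_b$, therefore, $G_{xy}$ is an average of operators $PC_RP$, where $P$ is a fixed orthogonal projection. In particular it is positive semidefinite.

Positive semidefinite operators whose sum has rank at most one are nonnegative multiples of that sum. So $G_{xy}=\lambda_{xy}C_R(a,b)$, where $\lambda_{xy}\ge0$ depends only on $\xi[R]$; we take $\lambda_{xy}=0$ if $C_R=0$. For $y\ne y'$, Claim~\ref{cl:two} gives $\E[G_{xy}G_{xy'}]=\E[G_{xy}\,\E_{xy}G_{xy'}]=0$, and hence $\lambda_{xy}\lambda_{xy'}=0$. If $C_R\neq0$, then $\sum_y\lambda_{xy}=1$ by~\eqref{eq:G}. Thus $\lambda$ is the indicator function of a matching $M(R)$ of the required kind. Finally, $\lambda_{xy}=|\E_{xy}\E_{ab}g_T|$, and this expression is symmetric in the two pairs.
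\end{proof}

By Ramsey's theorem there is an infinite set on which $f$ is constant and on which all the matchings $M(R)$ are isomorphic as ordered graphs. This set contains no $F$, so it is independent. Take a $k$-subset $T$ of it and rename its elements $1,\dots,k$ in increasing order. Since $g_T=1$, \eqref{eq:rows} shows that $C_R\ne0$ for some $R\subseteq T$. So $M(R)$ is perfect for every $(k-2)$-set $R\subseteq T$, and in particular $k\ne3$.

Suppose that the first element of each such $R$ is matched to the $j$th, where $2\le j\le k-2$. For all distinct $a,b\in\{j+1,\dots,k\}$ we have $\{1,j\}\in M(T-a-b)$, so $ab\in M(T\setminus\{1,j\})$ by~\eqref{eq:sym}. A matching has no triangle, so $j=k-2$. In the same way, $ab\in M(T\setminus\{1,k\})$ for all distinct $a,b\in\{2,\dots,k-1\}$. Hence $k=4$.

For $k=4$, \eqref{eq:sym} says that $C_R\ne0$ if and only if $C_{R'}\ne0$, whenever $R$ and $R'$ are disjoint pairs. So $C_R\neq0$ for every pair $R\subseteq\mathbb N$. The three summands in~\eqref{eq:rows} thus take the values $\pm1$, and they are orthogonal by Claim~\ref{cl:two}. Therefore $1/q-1=\E g_T^2=3$, that is, $h=2$. \qed

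\subsection{Proof of Lemma~\ref{lem:almost}}
Let $\gamma\ll\beta\ll1/k$. Define a $(k+1)$-system $J$ on $V(H)$ as follows. For $j\le k-1$ let $J_j$ be complete. Let $J_k$ consist of the $k$-sets $T$ with $|L(T)|\ge(\frac1{k+1}-2k\gamma)n$, and let $J_{k+1}$ be the set of copies. By Proposition~\ref{prop:L}, $E(H)\subseteq J_k$. As $\mu^*\ge2/(k+1)$, condition (i) of Lemma~\ref{lem:KM} holds with $2k\gamma$ in place of $\gamma$. Condition (ii) is clear for $j\le k-2$.

Let $|U|=\lfloor(k-1)n/(k+1)\rfloor$. If $H[U]$ has at least $\beta n^k$ edges then (ii) holds for $U$, so assume it has fewer. Then for at least half of the $k$-sets $T\subseteq U$, each $(k-1)$-subset of $T$ has at most $\sqrt\beta n$ neighbours in $U$. This forces $h=2$, and the neighbourhood of each such subset misses at most $2\sqrt\beta n$ vertices outside $U$. A common neighbour of these $k\geq 3$ subsets lies in $L(T)$, so $T\in J_k$. Thus (ii) holds for $j=k-1$.

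Let $|U|=\lfloor kn/(k+1)\rfloor$. Then $H[U]$ has density at least $((k+1)\mu^*-1)/k-2\gamma$. If $(k,h)\ne(4,2)$, then $((k+1)\mu^*-1)/k=(h-1)/k>\pi(F)$ by Theorem~\ref{thm:turan}. If $(k,h)=(4,2)$, this number is $3/8>1/4\ge\pi(F)$. So Proposition~\ref{prop:super}(ii) gives (ii) for $j=k$, and Lemma~\ref{lem:KM} yields the tiling. \qed

\section{The absorbing lemma}\label{sec:abs}
A \emph{barrier} of $H$ is a nonconstant labelling $V(H)\to\Z_p$, with $p$ prime, under which all copies have the same label sum. The following lemma is the main step; we prove it in Section~\ref{sec:barrier}.

\begin{lemma}\label{lem:barrier}
Let $1/n,\gamma\ll\eps,1/k$. Suppose that $H$ has order $n$, has a barrier, and satisfies $\delta_{k-1}(H)\ge(\mu^*-\gamma)n$. Then $(k,h)$ is exceptional, and $N(S)$ is $\eps$-extremal for some $(k-1)$-set $S$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:abs}}
Let $\phi\ll\eta\ll1/\ell\ll1/s\ll\gamma$, and fix two vertices $x,y$. Choose vertices $u_1,\dots,u_s$ independently and uniformly at random, and let $U:=\{u_1,\dots,u_s\}$. We apply the bounded differences inequality and a union bound over $O(s^{k-1})$ choices of $S$. With probability at least $1/2$, the vertices $x,y,u_1,\dots,u_s$ are distinct and every $(k-1)$-set $S\subseteq Uxy$ satisfies the following.
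\begin{itemize}
\item $|N(S)\cap U|/s$ is within $\gamma$ of $|N(S)|/n$.
\item The number of edges of $H[U]$ with exactly two vertices in $N(S)$, divided by $s^k$, is within $\gamma$ of the corresponding number for $H$, divided by $n^k$.
\end{itemize}
Call such a tuple $(u_1,\dots,u_s)$ \emph{typical}. For a typical tuple, Lemma~\ref{lem:barrier} with $2\gamma$ and $\eps/2$ shows that $H[U]$ has no barrier.

Let $\Lambda_0\subseteq\Z^U$ be the group of vectors with sum zero, and let $\Lambda$ be generated by the vectors $\mathbf 1_K-\mathbf 1_{K'}$ for copies $K,K'\subseteq U$. If $\Lambda\ne\Lambda_0$, then $\Lambda_0/\Lambda$ maps onto some $\Z_p$, and labelling $u$ by the image of $\mathbf 1_u-\mathbf 1_{u_1}$ gives a barrier. So $\Lambda=\Lambda_0$. By Proposition~\ref{prop:L}, there are $k$-sets $T,T'\subseteq U$ such that $Tx$ and $T'y$ are copies. Hence there are copies $K_j,K_j'\subseteq U$ with
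\[
\mathbf z:=\mathbf 1_T+\sum_{j=1}^{\ell-1}\mathbf 1_{K_j}=\mathbf 1_{T'}+\sum_{j=1}^{\ell-1}\mathbf 1_{K'_j}.
\]
The same $\ell$ works for all typical tuples, since there are finitely many $k$-graphs on $s+2$ vertices and we may add the same copy to both sides. The coordinates of $\mathbf z$ sum to $t:=\ell(k+1)-1$.

A proportion of all $s$-tuples, bounded below in terms of $s$, are typical and induce one and the same labelled $k$-graph on $x,y,u_1,\dots,u_s$. Use the same identity for all of them. By Proposition~\ref{prop:super}(i), this family of tuples contains $\Omega(n^{st})$ products $U_1\times\dots\times U_s$ of disjoint $t$-sets. From each $U_j$ choose as many vertices as the $j$th coordinate of $\mathbf z$. The two expressions for $\mathbf z$ show that the chosen set is an $(x,y)$-connector of length $\ell$. Each connector arises from $O(n^{st-t})$ products, so there are at least $\eta n^t$ connectors. Now apply Lemma~\ref{lem:LM}. \qed

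\subsection{Proof of Lemma~\ref{lem:barrier}}\label{sec:barrier}
If the lemma fails for some $\eps$, there is a sequence of counterexamples $H$ with $n\to\infty$ and $\delta_{k-1}(H)\ge(\mu^*-o(1))n$. We pass to subsequences freely.

For each edge $e$, all vertices of $L(e)$ have the same label. Call a label class \emph{large} if it contains some $L(e)$. By Proposition~\ref{prop:L}, large classes have at least $(\frac1{k+1}-o(1))n$ vertices. Every copy has at least three edges, and so at least three vertices in large classes. As every $(k-1)$-set lies in a copy, at most $k-2$ vertices lie outside the large classes. Each vertex therefore lies in a copy whose other vertices are in large classes. Since the labelling is nonconstant, there are at least two large classes. Delete all the other classes.

Let $D\subseteq\Z_p$ be the set of remaining labels, $r:=|D|$, and $V_a$ the class with label $a$. Let $c$ be the common sum of the copies. A \emph{type} is a multiset of elements of $D$, written as a word such as $a^{k-1}b$; the type of a vertex set is its multiset of labels. A $(k+1)$-type is \emph{allowed} if its sum is $c$, and \emph{forbidden} otherwise. Since $r\le k+1$, there are only finitely many possibilities for the family of allowed types, up to renaming the classes. So we may assume that $p$, $D$ and $c$ do not depend on $n$. We may also assume that $|V_a|/n\to\alpha_a\ge1/(k+1)$, and that the density of edges among the $k$-sets of type $\rho$ tends to a limit $d(\rho)$.

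For a $k$-type $\rho$ and a $(k+1)$-type $\tau$, put
\[
g(\rho):=d(\rho)-\mu,\qquad X(\tau):=\sum_{a\in\tau}d(\tau-a),\qquad u(\tau):=X(\tau)-h=\sum_{a\in\tau}g(\tau-a),
\]
where the sums respect multiplicity. Thus $X(\tau)$ is the limiting average number of edges in a set of type $\tau$, and $u(\tau)\le0$ if $\tau$ is forbidden. The codegree condition gives
\begin{equation}\label{eq:deg}
\sum_{a\in D}\alpha_a\,d(\sigma a)\ge\mu\qquad\text{for every $(k-1)$-type }\sigma .
\end{equation}
Summing this over the $k$ types obtained by deleting one entry of $\rho$, we get
\begin{equation}\label{eq:basic}
\sum_{a\in D}\alpha_a\,u(\rho a)\ge g(\rho)\qquad\text{for every $k$-type }\rho .
\end{equation}

\begin{claim}\label{cl:ramsey}
If $\tau$ is forbidden and $u(\tau)=0$, then $h$ is the sum of the multiplicities in $\tau$ of some set of labels.
\end{claim}
\begin{proof}
Almost all sets of type $\tau$ span exactly $h$ edges. By random sampling, we can choose subsets of the classes, of any fixed size, within which all sets of type $\tau$ do so. By the product Ramsey theorem, we can pass to subsets of size $k+1$ within which the type of a $k$-set determines whether it is an edge. Now count the edges in a set of type $\tau$.
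\end{proof}

\begin{claim}\label{cl:size}
$\alpha_a>1/(k+1)$ for all $a\in D$. In particular, $r\le k$.
\end{claim}
\begin{proof}
Suppose that $\alpha_a=1/(k+1)$. Since $u(a^{k+1})=(k+1)g(a^k)$, \eqref{eq:basic} gives $\sum_{b\ne a}\alpha_bu(a^kb)\ge0$. Suppose that $\tau=a^kb$ is allowed for some $b\ne a$. Then $u(\tau)\ge0$. Also $a^{k+1}$ is forbidden, so $g(a^k)<0$ by Claim~\ref{cl:ramsey}. By~\eqref{eq:basic}, $g(a^{k-1}b)\le u(\tau)/(k+1)$. Hence $u(\tau)=kg(a^{k-1}b)+g(a^k)<\frac k{k+1}u(\tau)$, which is impossible. So each $a^kb$ with $b\ne a$ is forbidden and has $u(a^kb)=0$. By Claim~\ref{cl:ramsey}, $h=k$, and therefore $k\ge4$.

Extend $k-1$ vertices of $V_a$ to a copy by adding two vertices $x,y$. Call a $(k-2)$-set $P\subseteq V_a\setminus\{x,y\}$ \emph{good} if $e=Pxy$ is an edge. Good sets exist, as copies are now cliques. If $P$ is good, then $L(e)\subseteq V_a$. So the $k$ sets $\overline N(e-z):=V(H)\setminus N(e-z)$, for $z\in e$, cover $V(H)\setminus V_a$. Each has at most $(\frac1{k+1}+o(1))n$ vertices. It follows, uniformly in $P$, that each has $(\frac1{k+1}+o(1))n$ vertices, that each meets $V_a$ in $o(n)$ vertices, and that any two share $o(n)$ vertices.

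By the second property, replacing a vertex of a good set by a random vertex of $V_a$ gives a good set with probability $1-o(1)$. After $k-2$ replacements we see that almost all $P$ are good. Now choose $P$ and distinct $z,z'\in P$ at random. By Cauchy--Schwarz and the first property,
\[
\E|\overline N(e-z)\cap\overline N(e-z')|\ge\frac{(\E|\overline N(e-z)|)^2}n-o(n)=\frac n{(k+1)^2}-o(n).
\]
This contradicts the third property.
\end{proof}

\begin{claim}\label{cl:full}
$D\ne\Z_p$.
\end{claim}
\begin{proof}
Suppose that $D=\Z_p$. Then each $k$-type $\rho$ has a unique label $c(\rho)$ that extends it to an allowed type. Put $w_a:=1/((k+1)\alpha_a)$, so $0<w_a<1$. As $s$ runs over $(0,\infty)$, the sum of the numbers $\theta_a:=s/(1+s-w_a)$ runs from $0$ to $r\ge2$. Choose $s$ so that this sum is $1$. Note that
\[
(1+s)\theta_a-s=w_a\theta_a .
\]
Let $\tau$ and $\rho$ consist of $k+1$ and $k$ independent labels with distribution $\theta$, respectively. Put
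\[
\Sigma^+:=\E[u(\tau)\mathbf 1_{\tau\text{ allowed}}],\qquad \Sigma^-:=-\E[u(\tau)\mathbf 1_{\tau\text{ forbidden}}]\ge0 .
\]
By symmetry, $\Sigma^+=(k+1)\E[g(\rho)\theta_{c(\rho)}]$ and $\Sigma^+-\Sigma^-=(k+1)\E[g(\rho)]$. By~\eqref{eq:basic}, $g(\rho)\le\alpha_{c(\rho)}u(\rho\,c(\rho))$. Therefore
\begin{align*}
\Sigma^++s\Sigma^-&=(k+1)\,\E\big[g(\rho)\big((1+s)\theta_{c(\rho)}-s\big)\big]\\
&=\E\big[g(\rho)\,\theta_{c(\rho)}/\alpha_{c(\rho)}\big]\le\E\big[\theta_{c(\rho)}\,u(\rho\,c(\rho))\big]=\Sigma^+ .
\end{align*}
So $\Sigma^-=0$, and Claim~\ref{cl:ramsey} applies to every forbidden type. Take labels $a\ne b$. Then $a^{k+1}$ must be allowed, so $a^kb$ is forbidden, and so $h=k\ge4$. But one of $a^{k-1}b^2$ and $a^{k-2}b^3$ is forbidden, contrary to Claim~\ref{cl:ramsey}.
\end{proof}

Call a $k$-type $\rho$ \emph{dead} if $\rho a$ is forbidden for all $a\in D$. Every edge lies in a copy, so no edge has a dead type. For dead $\rho$, inequality~\eqref{eq:basic} becomes
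\begin{equation}\label{eq:dead}
\sum_{a\in D}\alpha_a\,(h-X(\rho a))\le\mu ,
\end{equation}
and all terms are nonnegative. Claim~\ref{cl:size} then shows that
\begin{equation}\label{eq:pos}
X(\rho a)>0\qquad\text{whenever $\rho$ is dead and }a\in D.
\end{equation}

\begin{claim}\label{cl:corner}
If some type $a^{k-1}b$ is dead, then $b\ne a$, $(k,h)=(3,2)$ and $r=2$.
\end{claim}
\begin{proof}
By~\eqref{eq:pos}, $b\ne a$ and $0<X(a^kb)=d(a^k)\le1$.

\smallskip\noindent\textbf{Case 1: $h\le k-2$.}
Let $j\in D\setminus\{a\}$, and let $W$ be a random set of type $a^{k-1}bj$. Let $Y$ count the edges $W-v$ with $v\in V_a$. Since $a^{k-1}b$ is dead, the number $e(W)$ of edges in $W$ satisfies $Y\le e(W)\le\min\{h,Y+1\}$. Hence $h-e(W)\ge(h-1-Y)(h-Y)/h$. With $d:=d(a^{k-2}bj)$, we have $\E Y=(k-1)d+o(1)$, and $\E[Y(Y-1)]\ge(k-1)(k-2)d^2-o(1)$ by Cauchy--Schwarz. Minimising over $d$, we obtain
\begin{align*}
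h-X(a^{k-1}bj)&\ge\frac{h(h-1)-2(h-1)(k-1)d+(k-1)(k-2)d^2}h\\
&\ge\frac{(h-1)(k-1-h)}{h(k-2)}\ge\frac1k .
\end{align*}
The last step uses $2(h-1)\ge h$ if $h\le k-3$, and $k(k-3)\ge(k-2)^2$ if $h=k-2$ (here $k\ge4$). Now~\eqref{eq:dead} and Claim~\ref{cl:size} give $\mu\ge\alpha_a(h-1)+(1-\alpha_a)/k>\mu$, a contradiction.

\smallskip\noindent\textbf{Case 2: $h\ge k-1$.}
Let $\sigma$ be a $(k-1)$-type. By~\eqref{eq:deg}, the sum of the $\alpha_j$ for which $\sigma j$ is dead is at most $(k+1-h)/(k+1)$. By Claim~\ref{cl:size}, it follows that $h=k-1$, that each $\sigma$ has at most one such $j$, and that this $j$ has $\alpha_j\le2/(k+1)$. In particular $\alpha_a,\alpha_b\le2/(k+1)$. If $r=2$, this gives $k=3$ and we are done.

Suppose that $r\ge3$, and let $D^*$ be the set of sums of $(k-1)$-types. Each element of $c-D^*$ is the sum of at least $r-1$ ordered pairs from $D$. So $|D^*|\le r^2/(r-1)<r+2$. By Cauchy--Davenport, $|D^*|\ge\min\{p,2r-1\}$. Since $r<p$, we get $p=r+1$ and $D^*=\Z_p$. As $p$ is prime, $k\ge r\ge4$. Also every label $j$ occurs in a dead type, so $\alpha_j\le2/(k+1)$.

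Take an edge $e$ of type $a^k$. The sets $N(e-x)$ avoid $V_b$, and $L(e)$ lies in one class. Counting as in Proposition~\ref{prop:L} gives
\[
\frac{k(k-1)}{k+1}\le(k-2)(1-\alpha_b)+2\cdot\frac2{k+1}<\frac{k(k-2)+4}{k+1}.
\]
Thus $k<4$, a contradiction.
\end{proof}

\begin{claim}\label{cl:nocorner}
If no type $a^{k-1}b$ with $a,b\in D$ is dead, then $(k,h)=(4,2)$, $r=2$, and the type with two labels of each kind is dead.
\end{claim}
\begin{proof}
The assumption gives $c-(k-1)a-D=D$ for every $a\in D$. So $D$ is invariant under translation by $(k-1)(a-a')$ for all $a,a'\in D$. As $2\le r<p$, we deduce that $p\mid k-1$, that $D=c-D$, and that $r\le k-2$. Shift all labels by a constant, and $c$ accordingly, so that $0\in D$ and $\alpha_0$ is largest. Then $\alpha_0\ge1/(k-2)$ and $c\in D$.

Let $D':=D\setminus\{c\}$, and suppose that $a,b\in D'$ and $a+b\notin D$. Then $0^{k-2}ab$ is dead. The types $0^ka$ and $0^kb$ are forbidden, so $d(0^{k-1}a),d(0^{k-1}b)\le h/k$. Thus $X(0^{k-1}ab)\le2h/k$, and~\eqref{eq:dead} gives $\mu\ge\alpha_0h(1-2/k)\ge h/k$, which is false. So $D'+D'\subseteq D$, and Cauchy--Davenport gives $r\le3$.

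If $c=0$, then $D=-D$ and $p>r$ force $D=\{0,a,-a\}$ and $p\ge5$; but then $2a\notin D$. So $c\ne0$ and $0\in D'$. After multiplying the labels by a unit, we therefore have $D=\{0,\dots,r-1\}$ and $c=r-1$. If $p\ge r+2$, then $0^{k-r}1^r$ and $0^{k-r-1}1^{r+1}$ are both dead. In that case $X(0^{k-r}1^{r+1})=0$, contrary to~\eqref{eq:pos}. Hence $r=2$ and $p=3$.

Now $0^{k-2}1^2$ is dead, and $0^{k-2}1^3$ is forbidden. Applying~\eqref{eq:deg} to $0^{k-3}1^2$, we get
\[
\frac h{k+1}\le\alpha_1\,d(0^{k-3}1^3)\le\frac12\min\Big\{1,\frac h{k-2}\Big\}.
\]
So $k\le5$. Since $3\mid k-1$, we have $k=4$, and then $h=2$.
\end{proof}

By Claims~\ref{cl:corner} and~\ref{cl:nocorner}, $(k,h)$ is exceptional and there are two classes $A,B$ such that no edge has exactly two vertices in $A$. Let $S$ and $S'$ be $(k-1)$-sets with two vertices and one vertex in $A$, respectively. Then $N(S)\subseteq A$ and $N(S')\subseteq B$. Since $\mu^*=1/2$, we have $|A|=(1/2+o(1))n$ and $|A\setminus N(S)|=o(n)$. So $N(S)$ is $\eps$-extremal for large $n$, even after the deleted vertices are restored. This contradicts the choice of our sequence. \qed

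\section{The extremal case}\label{sec:ext}
As in~\cite[Section~6]{HLTZ}, we correct the residue of $|A|$ with at most two copies and then tile the rest in the manner of $\B[A,B]$.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $\eps\ll\eps_1\ll\eta\ll1$. Let $A_0$ be an $\eps$-extremal set and $B_0$ its complement. Summing the degrees of the $(k-1)$-sets with one or two vertices in $A_0$, we see that only $O(\eps n^k)$ edges of $\B[A_0,B_0]$ are missing from $H$. So there is a set $Z$ of at most $\eps_1n$ vertices such that every other vertex lies in at most $\eps_1n^{k-1}$ missing edges. Put $A_1:=A_0\setminus Z$ and $B_1:=B_0\setminus Z$. An \emph{$(a,b)$-set} consists of $a$ vertices of $A_1$ and $b$ vertices of $B_1$.

The \emph{link} of a vertex $z$ is the family of sets $S$ such that $Sz$ is an edge. Call $z$ \emph{$A$-like} if its link contains at least $\eta n^{k-1}$ of the $(2,k-3)$-sets, and \emph{$B$-like} if it contains at least $\eta n^{k-1}$ of the $(1,k-2)$-sets. Summing the degrees of the sets $Qz$ over all $(1,k-3)$-sets $Q$ avoiding $z$ shows that every vertex has one of these properties. So there is a partition $A\supseteq A_1$, $B\supseteq B_1$ of $V(H)$ in which all vertices of $A$ are $A$-like and all vertices of $B$ are $B$-like.

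If $z$ is $A$-like, then by Cauchy--Schwarz $\Omega(\eta^2n^k)$ of the $(3,k-3)$-sets contain two members of its link. All but $O(\eps n^k)$ of these sets are edges, and so form a copy with $z$. Likewise, a $B$-like vertex forms a copy with $\Omega(\eta^2n^k)$ of the $(1,k-1)$-sets.

Define the \emph{defect} of a tiling $\mathcal M$ to be $\sum_{K\in\mathcal M}(|K\cap A|-1)$ modulo $3$.

\begin{claim}\label{cl:defect}
No tiling with at most two copies has defect $|A|-m$.
\end{claim}
\begin{proof}
Suppose that there is such a tiling. By the previous paragraph we can extend it greedily to cover $Z$, using at most $|Z|$ further copies, each with one or four vertices in $A$. Let $A'\subseteq A_1$ and $B'\subseteq B_1$ be the uncovered sets, and write $|A'|+|B'|=(k+1)m'$. Then $|A'|\equiv m'\pmod3$. The integers $y:=(|A'|-m')/3$ and $x:=m'-y$ are both at least $n/20$, and $x+4y=|A'|$.

Split $A'\cup B'$ into two groups of $k+1$ parts. In the first group the parts have size $x$, one lies in $A'$ and the others lie in $B'$. In the second the parts have size $y$, four lie in $A'$ and any remaining part lies in $B'$. In each group every transversal is a copy in $\B[A_0,B_0]$. So each vertex lies in only $O(\eps_1n^k)$ transversals that are not copies in $H$. By Lemma~\ref{lem:DH} both groups can be tiled, and $H$ has an $F$-factor, a contradiction.
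\end{proof}

The empty tiling shows that $|A|\not\equiv m\pmod3$. Call an edge \emph{mixed} if it has exactly two vertices in $A$. By Proposition~\ref{prop:L}, two disjoint mixed edges would extend to disjoint copies $K,K'$, each of defect $1$ or $2$. Then $\{K\}$, $\{K'\}$ and $\{K,K'\}$ would realise both nonzero defects, contrary to Claim~\ref{cl:defect}. This proves (i).

For (ii), suppose that $\delta_{k-1}(H)\ge\lceil n/2\rceil-k+2$. If $|B|\ge\lceil n/2\rceil$ and $|A|\ge\lceil n/2\rceil+4-k$, then $k=4$ and $|A|=5m/2\equiv m\pmod 3$, which is false. So $|B|-(k-2)<\delta_{k-1}(H)$ or $|A|-2<\delta_{k-1}(H)$. Accordingly, for $t=1$ or for $t=2$, every $(k-1)$-set with exactly $t$ vertices in $A$ lies in a mixed edge.

There are thus $\Omega(n^{k-1})$ mixed edges. They pairwise intersect, so some vertex $z$ lies in $\Omega(n^{k-1})$ of them. A $k$-set avoiding $z$ meets only $O(n^{k-2})$ of these, so every mixed edge contains $z$. Hence the link of $z$ contains every $(t,k-1-t)$-set that avoids $z$. Moreover, $z\in A$ if $t=1$, and $z\in B$ if $t=2$. In either case $z$ is both $A$-like and $B$-like, so it forms a copy with some $(1,k-1)$-set and with some $(3,k-3)$-set.

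It also forms a copy with some $(2,k-2)$-set. If $t=1$, take a $(2,k-3)$-set in the link of $z$ and add a vertex of $B_1$. If $t=2$, take the union of two $(1,k-2)$-sets in the link that agree on $B_1$. Either way the resulting set contains three members of the link. These three copies have three different defects, contrary to Claim~\ref{cl:defect}.
\end{proof}

\section{Concluding remarks}
For $k\in\{3,4\}$ the proof also gives information below the threshold. There is $\gamma>0$ such that every large $k$-graph of order $n\in(k+1)\mathbb N$ with $\delta_{k-1}(H)\ge(1/2-\gamma)n$ either has an $F_3^k$-factor or has a set $A$ as in Lemma~\ref{lem:ext}(i).

Theorem~\ref{thm:main}(b) does not determine the thresholds, and its constant $\gamma$ comes from compactness. For a lower bound, take an $F_i^k$-free $k$-graph on $kn/(k+1)+1$ vertices, add $n/(k+1)-1$ new vertices, and add all $k$-sets containing a new vertex. The result has no $F_i^k$-factor, so
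\[
\delta(n,F_i^k)\ge\Big(\frac{1+k\,\pi_{\rm co}(F_i^k)}{k+1}-o(1)\Big)n ,
\]
where $\pi_{\rm co}$ is the codegree Tur\'an density. It would be interesting to know whether this is sharp for $i=3$ and $k\ge5$.

The same construction bears on vertex degrees. For $k=i=3$, start from the balanced blow-up of the six-vertex, ten-edge $K_4^-$-free $3$-graph of Frankl and F\"uredi~\cite{FF}. The resulting $3$-graph has minimum vertex degree $(19/32-o(1))\binom n2$ and no $K_4^-$-factor. So the bound $\binom{3n/4-1}2$ proposed in~\cite[Conjecture~7.1]{HLTZ} is too small.

\end{document}
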